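\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\pser}[1]{[\![#1]\!]}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\moda}{mod}
\DeclareMathOperator{\inj}{inj}

\newtheorem{thr}{Theorem}[section]
\newtheorem{prp}[thr]{Proposition}
\newtheorem{lmm}[thr]{Lemma}
\newtheorem{crl}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{rmr}[thr]{Remark}

\begin{document}

\title{A direct count of stable quiver representations over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

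\begin{abstract}
We give a short elementary proof of the Mozgovoy--Reineke formula for the
numbers of absolutely stable quiver representations. The computation in the
Hall algebra is replaced by a single $q$-difference equation.
\end{abstract}
\maketitle

\section{Introduction}

Semistable representations of a quiver over a finite field, weighted by their
automorphisms, can be counted with the Harder--Narasimhan recursion
\cite{Rei03}. The rational points of the moduli spaces of stable
representations \cite{King} correspond instead to absolutely stable
representations, and these are harder to count. Reineke \cite{Rei06} found a
recursion for their numbers and showed that they are polynomials in the
cardinality of the field. Mozgovoy and Reineke \cite[Theorem 4.1]{MR09} then
proved that the generating functions $r$ and $a$ of the two counts satisfy
$$r\circ\Exp\left(\frac{a}{1-q}\right)=1,$$
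where $\circ$ is the product twisted by the Ringel form.

Their proof inverts the sum of all semistable representations of a given slope
in the Hall algebra. The inverse is found in \cite{Rei06} by decomposing socles,
counting points of Grassmannians and applying a $q$-binomial identity. It is
mapped to a power series by means of Riedtmann's formula and the orders of
automorphism groups. This series is identified with the exponential using the
Heine formula, Galois descent and a power formula for $\lambda$-rings from
\cite{Moz07a}. The later treatments known to us also pass through the Hall
algebra; see \cite{Moz07b} for bundles on curves, \cite{MR14,Zam} for free
groups and \cite{Kor} for virtually free groups.

\smallskip
In this paper we prove the formula, for all quivers, stabilities and slopes,
without these tools (Theorem \ref{thr:main}). We start from the exponential and
never compute its coefficients. It is a product of one factor for each stable
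representation $S$, and this factor satisfies the equation
$$p(z)=p(sz)+z\,p(z),\qquad s=\#\End S.$$
The two terms on the right match the two things that a morphism $S\to M$ can do
relative to an embedding $N\to M$: either it lands in $N$, or it extends the
embedding to $N\oplus S$. This observation makes the contribution of every
nonzero $M$ vanish (Theorem \ref{thr:vanishing}). From the theory of quivers
we use only the basic properties of stability. In particular, the polynomiality
theorem of \cite{Rei06}, which is an input in \cite{MR09}, comes out as a
consequence.

As far as we know, this way of obtaining the formula is new, but its ingredients
have a history. The difference equation goes back to Euler. The device of
counting injective maps and applying a linear functional is borrowed from
Goldman and Rota \cite{GR}. Lemmas \ref{lmm:extension} and \ref{lmm:embeddings}
are versions of statements in \cite{Rei06}, for which we give direct proofs.

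\smallskip
Section \ref{sec:combi} fixes the notation for power series, and Section
\ref{sec:quivers} contains the two counting lemmas. The formula is proved in
Section \ref{sec:computation}. Polynomiality is deduced in Section
\ref{sec:polynomial}, which a reader who grants it may skip.

\section{Combinatorial preliminaries}\label{sec:combi}

Let $I$ be a finite set and let $x=(x_i)_{i\in I}$ be commuting variables. Write
$x^n=(x_i^n)_{i\in I}$ for $n\ge1$. For a series $f(q,x)\in\Q(q)\pser{x}$
without constant term, put
$$\Exp(f)=\exp\Big(\sum_{n\ge1}\frac1n f(q^n,x^n)\Big).$$
The definition also makes sense when the coefficients of $f$ are arbitrary
$\Q$-valued functions of a prime power $q$ (cf.\ \cite{Moz07b}). This lets us
use it before our counting functions are known to be rational.

For an integer $s>1$, put
$$p_s(z)=\exp\Big(\sum_{m\ge1}\frac{z^m}{m(1-s^m)}\Big)\in\Q\pser{z}.$$
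Then $p_s(sz)/p_s(z)=\exp(-\sum_{m\ge1}z^m/m)=1-z$, that is,
\begin{equation}\label{eq:difference}
p_s(z)=p_s(sz)+z\,p_s(z).
\end{equation}

\section{Quiver representations}\label{sec:quivers}

Let $\Gamma$ be a finite quiver with vertex set $I$; loops and oriented cycles
are allowed. Let $k=\F_q$. All representations are finite-dimensional, and
$\dim M\in\N^I$ denotes the dimension vector of $M$. For
$\alpha=(\alpha^i)_{i\in I}\in\N^I$, put
$$\cR_\alpha=\bigoplus_{h:i\to j}\Hom_k(k^{\alpha^i},k^{\alpha^j}),\qquad
\GL_\alpha=\prod_{i\in I}\GL_{\alpha^i}(k).$$
We regard the points of $\cR_\alpha$ as $k\Gamma$-representations. The Ringel
form and the twisted product of power series are given by
$$\ang{\alpha,\beta}=\sum_{i\in I}\alpha^i\beta^i-\sum_{h:i\to j}\alpha^i\beta^j,
\qquad x^\alpha\circ x^\beta=q^{-\ang{\alpha,\beta}}x^{\alpha+\beta}.$$
When $q$ is an indeterminate, $\Q(q)^{\rm tw}\pser{x}$ stands for
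$\Q(q)\pser{x}$ with this product. Exponentials, and products not marked by
$\circ$, always refer to the usual commutative multiplication.

\subsection{Stable representations}

Fix a linear map $\theta:\Z^I\to\Z$. The slope of $\alpha\in\N^I\setminus\{0\}$,
and of any representation of dimension $\alpha$, is
$\theta(\alpha)/\height\alpha$, where $\height\alpha=\sum_i\alpha^i$. A nonzero
representation is semistable if no nonzero subrepresentation has larger slope.
It is stable if all nonzero proper subrepresentations have smaller slope, and
absolutely stable if it is stable over every finite extension of the ground
field.

Fix $\mu\in\Q$, and let $\moda_\mu k\Gamma$ be the category of semistable
representations of slope $\mu$ together with $0$. We use the standard fact that
it is closed under kernels, cokernels and extensions, and so is an abelian
category whose simple objects are the stable representations of slope $\mu$
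(see \cite{King,Rei03}). Let $\cS$ be a set of representatives for the
isomorphism classes of these simple objects. It has finitely many elements of
each dimension. For $S\in\cS$, the ring $\End S$ is a finite division ring,
hence a field. We put
$$d_S=\dim_k\End S,\qquad q_S=\#\End S=q^{d_S}.$$

Let $\cR^{ss}_\alpha\subset\cR_\alpha$ be the set of points lying in
$\moda_\mu k\Gamma$, and let $r_\alpha(q)=\#\cR^{ss}_\alpha/\#\GL_\alpha$. Let
$a_\alpha(q)$ count the absolutely stable $k\Gamma$-representations of slope
$\mu$ and dimension $\alpha$ up to isomorphism. Thus $r_0=1$ and $a_0=0$. The
generating functions to be compared are
$$r=\sum_{\alpha\in\N^I}r_\alpha(q)x^\alpha,\qquad
a=a(q,x)=\sum_{\alpha\in\N^I}a_\alpha(q)x^\alpha.$$

\subsection{Absolutely stable representations}

The following lemma is obtained by Galois descent in
\cite[Proposition 4.5]{Rei06} and \cite[Lemma 3.2]{MR09}. We restrict scalars
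instead, using the argument of Clifford's theorem \cite{Cl}.

\begin{lmm}\label{lmm:extension}
For any $n\ge1$, we have
$$a(q^n,x^n)=\sum_{S\in\cS,\ d_S\mid n}d_S\,x^{(n/d_S)\dim S}.$$
\end{lmm}

\begin{proof}
Let $K=\F_{q^n}$. A $K\Gamma$-representation is a $k\Gamma$-representation on
which the $k$-algebra $K$ acts by endomorphisms. Forgetting this action
multiplies the dimension vector by $n$ and preserves the slope.

Let $T$ be a stable $K\Gamma$-representation of slope $\mu$. Among its nonzero
$k\Gamma$-subrepresentations of maximal slope $\nu\ge\mu$, choose a minimal
one $S$; it is stable. The $K\Gamma$-subrepresentation
$\sum_{\lambda\in K}\lambda S$ is a quotient of a direct sum of copies of $S$,
so its slope is at least $\nu$. As $T$ is stable, this subrepresentation equals
$T$ and $\nu=\mu$. Thus $T$ lies in $\moda_\mu k\Gamma$, where it is a sum, and
hence a direct sum, of copies of a unique $S\in\cS$.

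Now fix $S\in\cS$ and let $E=\End S$. Since $S$ is a simple object,
$V\mapsto V\otimes_ES$ is an equivalence from finite-dimensional $E$-vector
spaces to finite direct sums of copies of $S$, and it matches the subspaces of
$V$ with the subobjects of $V\otimes_ES$ in $\moda_\mu k\Gamma$. So the
$K\Gamma$-representations that are direct sums of copies of $S$ over $k$
correspond to finite modules $V$ over $A=K\otimes_kE$. They are all semistable,
being so over $k$. The stable ones correspond to the simple modules $V=A/\gm$,
where $\gm$ is a maximal ideal, and have endomorphism ring $A/\gm$.

In particular $K\otimes_kS$, which corresponds to $V=A$, is stable if and only
if $K\otimes_kE$ is a field. This holds for all $K$ if $E=k$, and fails for
$K=E$ otherwise. Hence, over any finite field, a stable representation is
absolutely stable if and only if its endomorphisms are scalars.

By this criterion over $K$, the absolutely stable $T$ belonging to $S$
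correspond to the ideals $\gm$ with $A/\gm=K$, that is, to the $k$-embeddings
$E\to K$. There are $d_S$ of these if $d_S\mid n$, and none otherwise. For each
of them $\dim_EV=n/d_S$, so that $T$ has dimension vector $(n/d_S)\dim S$
over $k$.
\end{proof}

\begin{crl}\label{crl:product}
We have
$$\Exp\left(\frac{a}{1-q}\right)=\prod_{S\in\cS}p_{q_S}(x^{\dim S}).$$
\end{crl}

\begin{proof}
Apply the lemma and write $n=md_S$ to get
\[\sum_{n\ge1}\frac{a(q^n,x^n)}{n(1-q^n)}
=\sum_{S\in\cS}\sum_{m\ge1}\frac{x^{m\dim S}}{m(1-q_S^m)}.\qedhere\]
\end{proof}

\subsection{Embeddings}

Let $\inj(N,M)$ denote the number of injective morphisms $N\to M$. The next
count of block matrices explains the twisted product. It takes the place of the
Hall algebra integral \cite[Lemma 3.3]{Rei06}.

\begin{lmm}\label{lmm:embeddings}
For any $N\in\moda_\mu k\Gamma$, we have
$$r\circ x^{\dim N}=\sum_{\alpha\in\N^I}\frac{x^\alpha}{\#\GL_\alpha}
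\sum_{M\in\cR^{ss}_\alpha}\inj(N,M).$$
\end{lmm}

\begin{proof}
Let $\gamma=\dim N$. Only the exponents $\alpha=\beta+\gamma$ with
$\beta\in\N^I$ occur on either side. We count the pairs $(M,u)$, with
$M\in\cR^{ss}_\alpha$ and $u:N\to M$ an embedding, by first choosing the
injective linear maps $u_i:N_i\to k^{\alpha^i}$. The group $\GL_\alpha$ permutes
these choices transitively. In bases adapted to $u$, the elements of the
stabilizer of $u$, and the points $M\in\cR_\alpha$ for which $u$ is a morphism,
are respectively
$$\begin{pmatrix}1&*\\0&g_i\end{pmatrix}_{i\in I}\ (g\in\GL_\beta),
\qquad
\begin{pmatrix}N_h&*\\0&L_h\end{pmatrix}_{h:i\to j}\ (L\in\cR_\beta).$$
Here $M$ lies in $\moda_\mu k\Gamma$ if and only if its quotient $L$ does. So
the number of pairs is
\[\frac{\#\GL_\alpha}{q^{\sum_i\beta^i\gamma^i}\,\#\GL_\beta}\cdot
q^{\sum_{h:i\to j}\beta^i\gamma^j}\,\#\cR^{ss}_\beta
=\#\GL_\alpha\cdot q^{-\ang{\beta,\gamma}}r_\beta(q).\qedhere\]
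\end{proof}

\section{Computation of the twisted product}\label{sec:computation}

Introduce a variable $z_S$ for every $S\in\cS$. We index the monomials in these
variables by the finite direct sums $N=\bigoplus_SS^{m_S}$, writing
$z^N=\prod_Sz_S^{m_S}$. There are finitely many such $N$ of each dimension.
Define rational numbers $c_N$ by
$$P=\prod_{S\in\cS}p_{q_S}(z_S)=\sum_Nc_Nz^N.$$

\begin{thr}[{Mozgovoy--Reineke \cite[Theorem 4.1]{MR09}}]\label{thr:main}
For every prime power $q$, we have
$$r\circ\Exp\left(\frac{a}{1-q}\right)=1.$$
The same identity holds in $\Q(q)^{\rm tw}\pser{x}$, with $q$ an indeterminate.
\end{thr}

\begin{proof}
By Corollary \ref{crl:product}, the exponential equals $\sum_Nc_Nx^{\dim N}$.
Lemma \ref{lmm:embeddings} therefore gives
$$r\circ\Exp\left(\frac{a}{1-q}\right)
=\sum_{\alpha\in\N^I}\frac{x^\alpha}{\#\GL_\alpha}
\sum_{M\in\cR^{ss}_\alpha}\ \sum_Nc_N\inj(N,M).$$
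The representation $M=0$ contributes $c_0=1$, and every other $M$ contributes
zero by Theorem \ref{thr:vanishing} below. This proves the first assertion.

A rational function vanishing at all prime powers is zero. So the second
assertion follows as soon as it makes sense, that is, as soon as $r_\alpha$ and
$a_\alpha$ are known to be rational functions of $q$. In Section
\ref{sec:polynomial} we show this using only the first assertion.
\end{proof}

\begin{thr}\label{thr:vanishing}
For any nonzero $M\in\moda_\mu k\Gamma$, we have
$$\sum_Nc_N\inj(N,M)=0.$$
\end{thr}

\begin{proof}
Choose $S\in\cS$ with $\Hom(S,M)\ne0$. Consider an embedding $u:N\to M$ and a
morphism $v:S\to M$. As $S$ is simple, the composite $S\to M/u(N)$ is zero or
injective. It is zero exactly when $v=uw$ for a (unique) $w:S\to N$, and it is
injective exactly when $(u,v):N\oplus S\to M$ is an embedding. Counting the
pairs $(u,v)$, we get
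\begin{equation}\label{eq:dichotomy}
\#\Hom(S,M)\cdot\inj(N,M)=\#\Hom(S,N)\cdot\inj(N,M)+\inj(N\oplus S,M).
\end{equation}

For a series $f=\sum_Nf_Nz^N$, let $\ell(f)$ be the finite sum
$\sum_Nf_N\inj(N,M)$. Let $\tau$ be the substitution $z_S\mapsto q_Sz_S$ that
fixes the other variables. By Schur's lemma, $\tau z^N=\#\Hom(S,N)\,z^N$. Hence
\eqref{eq:dichotomy} says that
$$\#\Hom(S,M)\cdot\ell(f)=\ell(\tau f+z_Sf)$$
for all $f$. But $\tau P+z_SP=P$ by \eqref{eq:difference}. Thus
$\#\Hom(S,M)\cdot\ell(P)=\ell(P)$, and since $\#\Hom(S,M)>1$, we conclude that
$\ell(P)=0$.
\end{proof}

\begin{rmr}
If one does expand $P$, using Euler's series for $p_s(z)$, then
$c_N\cdot\#\Aut N$ turns out to be the coefficient of $[N]$ in the Hall algebra
inverse of \cite[Lemma 3.4]{Rei06}. In this explicit form, Theorem
\ref{thr:vanishing} is M\"obius inversion on the lattice of subobjects of $M$;
compare \cite{SW} for lattices of quotients in general categories. The
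simplification above consists in evaluating neither the M\"obius function nor
the numbers $c_N$, so that they never have to be matched.
\end{rmr}

\section{Polynomiality}\label{sec:polynomial}

To make the paper self-contained, we prove the two known facts that are
presupposed by the statement of the formula over $\Q(q)$. Let $B\subset\Q(q)$
be the subring generated by $q^{\pm1}$ and the elements $(1-q^n)^{-1}$, $n\ge1$.

\begin{lmm}[see \cite{Rei03}]\label{lmm:rational}
Every function $r_\alpha(q)$ is given by an element of $B$.
\end{lmm}

\begin{proof}
We recall the standard argument. For any $\alpha\ne0$, let $\rho_\alpha$ be the
function $r_\alpha$ obtained by taking $\mu$ to be the slope of $\alpha$. Every
representation has a unique filtration $0=M_0\subset\dots\subset M_t=M$ whose
successive quotients are semistable of strictly decreasing slopes, its
Harder--Narasimhan filtration (see \cite{Rei03}). Choosing first the flag of
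graded subspaces and then the block triangular matrices, as in Lemma
\ref{lmm:embeddings}, we find
$$\frac{\#\cR_\alpha}{\#\GL_\alpha}
=\sum q^{-\sum_{l<m}\ang{\alpha_m,\alpha_l}}\rho_{\alpha_1}\cdots\rho_{\alpha_t}.$$
The sum is over the decompositions $\alpha=\alpha_1+\dots+\alpha_t$ into nonzero
vectors of strictly decreasing slopes. The left side lies in $B$, because
$\#\GL_n(k)=\prod_{j=0}^{n-1}(q^n-q^j)$, and the term with $t=1$ is
$\rho_\alpha$. By induction on $\height\alpha$, we get $\rho_\alpha\in B$.
Finally, $r_\alpha$ is either $\rho_\alpha$ or zero.
\end{proof}

\begin{prp}[see \cite{Rei06}]\label{prp:polynomial}
Every function $a_\alpha(q)$ is given by an element of $\Z[q]$.
\end{prp}

\begin{proof}
Since $r_0=1$, the equation $r\circ g=1$ recursively determines a series
$g=\sum g_\alpha x^\alpha$, whose coefficients lie in $B$ by Lemma
\ref{lmm:rational}. The first assertion of Theorem \ref{thr:main} shows that
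$g=\Exp(a/(1-q))$ at every prime power.

By induction, we may assume that
$b=\sum_{\height\beta<\height\alpha}a_\beta x^\beta$ lies in $\Z[q,x]$. Put
$g'=\Exp(b/(1-q))\in\Q(q)\pser{x}$. Comparing the coefficients of $x^\alpha$ in
$g=g'\Exp((a-b)/(1-q))$, we see that $a_\alpha$ is given by the rational
function
$$f=(1-q)(g_\alpha-g'_\alpha).$$
Write $Df=f_1+f_2$, where $D$ is a positive integer, $f_1\in\Z[q]$, and
$f_2\in\Q(q)$ tends to zero as $q\to\infty$. The values of $f_2$ at prime powers
are integers, so they eventually vanish. Hence $f_2=0$ and $f\in\Q[q]$.

It remains to see that the Laurent expansion of $f$ at $q=0$ has integer
coefficients. This is clear for $g_\alpha\in B$. It also holds for $g'_\alpha$:
we have $b/(1-q)=\sum b_{j,\beta}\,q^jx^\beta$ with $b_{j,\beta}\in\Z$, and
therefore $g'=\prod(1-q^jx^\beta)^{-b_{j,\beta}}$.
\end{proof}

\begin{rmr}
The passage from a rational function to a polynomial is taken from
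\cite[Proposition 6.1]{Rei06}. There, integrality of the coefficients is
obtained from the trace formula in $\ell$-adic cohomology. That it can be read
off from the generating function was noted, for free groups, in \cite{MR14}.
\end{rmr}

\end{document}
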